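\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Minimal models for homeomorphisms of finite entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

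\begin{abstract}
We prove that every homeomorphism of finite topological entropy, on a compact
metric space of any dimension, has a minimal Cantor model with the same simplex
of invariant measures, in which every ergodic measure keeps its isomorphism type
unless it is a periodic orbit or an odometer. The latter measures are at worst
multiplied by a fixed irrational rotation. Neither markers nor the small boundary
property are assumed.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
The theorem of Jewett and Krieger provides a strictly ergodic model for a single
ergodic measure. Downarowicz \cite{D1} found a counterpart which handles all
invariant measures at once: an aperiodic zero-dimensional system can be replaced
by a minimal one without changing the simplex of invariant measures or the
isomorphism type of any of its points. Frej and Kwa\'snicka \cite{FK} carried this
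over to free $\Z^d$-actions, and Frej and Huczek \cite{FH} to free actions of
amenable groups. Each of these theorems needs a zero-dimensional space to start
from. Downarowicz, Jin, Lusky and Qiao \cite{DJLQ} ask whether this is necessary:
\begin{itemize}
\item[$(*)$] Does every aperiodic homeomorphism of a compact metric space have the
same invariant measures, in the above sense, as a zero-dimensional one?
\end{itemize}
The answer is known to be positive when the ergodic measures form a countable set
\cite{KO} or a $\sigma$-compact zero-dimensional set \cite{DJLQ}, and when the
system has the small boundary property. That property holds for finite entropy
systems with an aperiodic minimal factor \cite{L}, or with the marker property
\cite{GLT}. Finite entropy alone does not imply it: it fails for the aperiodic
isometry of Dranishnikov and Levin \cite{DL}, as shown in \cite{M}.

In this paper we answer $(*)$ for all systems of finite entropy, for all ergodic
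measures other than odometers. The odometer measures, and the case of infinite
entropy, are not settled here (see Remark \ref{rem:open}).

\subsection{Basic notions}
A \emph{system} $(X,T)$ is a homeomorphism $T$ of a compact metric space $X$, and
$\PP_T(X)$ is its simplex of invariant Borel probability measures with the weak*
topology. A \emph{face} is a compact convex subset of $\PP_T(X)$ whose extreme
points are ergodic. The system has the \emph{small boundary property} if its
topology has a base of sets whose boundaries are null for all invariant measures.
Two systems are \emph{Borel$^*$ isomorphic} if some equivariant Borel bijection,
between sets of full measure for all invariant measures, induces a homeomorphism of
their simplices.

We write $\e(t)=\exp(2\pi it)$ and denote by $\D$ the closed unit disc. We fix an
irrational $\theta$ and let $R_\theta$ be the rotation $z\mapsto\e(\theta)z$ of the
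unit circle, with Haar measure.

\begin{defn}
An ergodic measure $\mu$ is \emph{rational} if the functions invariant under some
positive power of $T$ are dense in $L^2(\mu)$. Equivalently, $\mu$ is isomorphic
to a periodic orbit or to an odometer.
\end{defn}

\begin{thm}\label{main}
Let $(X,T)$ have finite topological entropy and let $\NN$ be any countable
(possibly empty) set of aperiodic ergodic measures. There are a minimal Cantor
system $(Y,S)$ and an affine homeomorphism $\Psi\colon\PP_T(X)\to\PP_S(Y)$ such
that, for every ergodic $\mu$:
\begin{enumerate}
\item if $\mu$ is not rational, or if $\mu\in\NN$, then $\Psi(\mu)$ is isomorphic
to $\mu$;
\item otherwise $\Psi(\mu)$ is isomorphic either to $\mu$ or to
$\mu\times R_\theta$.
\end{enumerate}
\end{thm}

Periodic measures have to be changed, since a minimal Cantor system carries none.
For an odometer $\mu$, both $\mu$ and $\mu\times R_\theta$ are aperiodic and ergodic
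with discrete spectrum, hence Kakutani equivalent \cite{ORW}. So in finite entropy
$(*)$ has a positive answer with no exceptions if isomorphism of ergodic measures
is weakened to Kakutani equivalence. The theorem applies to systems without the
small boundary property and with a large simplex, such as the product of the
example in \cite{DL} with a full shift. It also gives the following.

\begin{cor}\label{cor}
An aperiodic system of finite entropy with at most countably many odometer
measures is Borel$^*$ isomorphic to a minimal Cantor system.
\end{cor}

The proof has two parts. First, finite entropy yields open sets which are rarely
visited, but are visited by every orbit on which a given function is not nearly
periodic. Second, we write pieces of orbits of $R_\theta$ around these visits and
fill whatever is left with an independent copy of $R_\theta$. Only rational
measures leave anything to be filled, and they are disjoint from $R_\theta$. This
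makes the resulting lift of measures unique, and therefore continuous.

Some of the tools are borrowed. Band-limited functions were brought into this area
by Gutman and Tsukamoto \cite{GT}. Lemma \ref{pieces} adapts the weighted Voronoi
tilings of \cite{GLT}. Playing entropy against the size of a boundary, as in Lemma
\ref{boundary}, goes back to \cite{SW,L}. Zero-dimensional extensions which
preserve the simplex and the entropy, though not the isomorphism types, were built
in \cite{DH}. Open tower decompositions and a criterion for the marker property are
studied in the recent preprint \cite{OT}. We do not use it, and we claim no priority
for the auxiliary Lemma \ref{zeros}.

\subsection{Sets of small capacity}
The \emph{capacity} of a Borel set $A\subset X$ is
$\capa(A)=\sup_{\mu\in\PP_T(X)}\mu(A)$. It suffices to take ergodic $\mu$. If $\LL$
is a compact set of probability measures on a compact metric space and closed sets
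$A_k$ decrease to $A$, then upper semicontinuity gives
\begin{equation}\label{usc}
\sup_{\lambda\in\LL}\lambda(A_k)\longrightarrow\sup_{\lambda\in\LL}\lambda(A).
\end{equation}
In particular, a closed set has open neighborhoods of almost the same capacity.

\begin{defn}
Let $E\subset X$ be closed and invariant. A \emph{$\delta$-reduction} of $E$ is a
set $E'=E\setminus\bigcup_{n\in\Z}T^nU$, where $U$ is relatively open in $E$ and
$\capa(U)\leq\delta$. We say that $E'$ is obtained by \emph{removing} $U$.
\end{defn}

An ergodic measure on $E$ is carried by $E'$ if and only if it vanishes on $U$.

\begin{lem}\label{chain}
Let $X=E_0\supset\dots\supset E_k$, where $E_i$ is a $\delta_i$-reduction of
$E_{i-1}$, and let $\delta>\sum\delta_i$. Every closed set $B$ disjoint from $E_k$
is covered by the translates of an open set $U\subset X$ with $\capa(U)<\delta$.
\end{lem}

\begin{proof}
We use induction on $k$. If $k=0$ then $B$ is empty. Otherwise the compact set
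$B\cap E_{k-1}$ is covered by the translates of a compact subset $A$ of the set
removed from $E_{k-1}$. Choose an open $U'\supset A$ in $X$ whose capacity exceeds
$\delta_k$ by as little as we please. The set $B\setminus\bigcup_nT^nU'$ is closed
and disjoint from $E_{k-1}$, so the inductive hypothesis applies to it.
\end{proof}

\subsection{A few properties of band-limited functions}
Given an invariant measure and $g\in C(X)$, let $\sigma_g$ be the spectral measure
of $g$ on $\R/\Z$. For a smooth function $m(\omega)=\sum_n\hat m(n)\e(n\omega)$ on
$\R/\Z$ put
\[
m(T)g=\sum_n\hat m(n)\,g\circ T^n\in C(X).
\]
The spectral measure of this function is $|m|^2\sigma_g$.

Suppose that $m$ and $m'$ are supported in a closed arc $J$, and let $v=m(T)g$,
$v'=m'(T)g$. Along every orbit, $v$ and $v'$ are bounded sequences whose
distributional Fourier transforms are supported in $J$. Hence
\begin{equation}\label{band}
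\text{$\re(\bar vv')$ and $\im(\bar vv')$ have spectral measures carried by $J-J$.}
\end{equation}

\begin{lem}\label{zeros}
Let $g\in C(X)$ be real and $0<b<\frac12$. There is an open set $U$ with
$\capa(U)\leq18b$ such that $\sigma_g((-b,b)\setminus\{0\})=0$ for every ergodic
$\mu$ with $\mu(U)=0$.
\end{lem}

\begin{proof}
Let $m$ be smooth, even, positive on $(-b,b)$ and zero elsewhere. Put
\[
k(z)=\int m(\omega)\e(\omega z)\,d\omega,\qquad
u_x(z)=\sum_{n\in\Z}k(z-n)\,g(T^nx).
\]
By the Paley--Wiener estimates, $u_x$ is entire, real on $\R$, and
$|u_x'(z)|\leq C\exp(2\pi b|z|)$. Moreover $u_{Tx}(z)=u_x(z+1)$ and
$u_x(0)=m(T)g(x)$. Let $U$ be the open set of all $x$ such that $u_x'$ takes both
signs on $(-1,1)$.

If $u_x'\not\equiv0$, then by Jensen's formula it has at most $2\pi ebr+O(1)$ zeros
in $[-r,r]$. Each zero accounts for at most two visits of the orbit of $x$ to $U$.
So every orbit visits $U$ with upper frequency at most $2\pi eb<18b$.

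If $\mu(U)=0$, then $u_x$ is monotone on $\R$ for almost every $x$. By recurrence,
$m(T)g$ is invariant almost everywhere. Hence $m^2\sigma_g$ is concentrated at $0$.
\end{proof}

\subsection{Marker lemma}
From now on $(X,T)$ has topological entropy $h<\infty$. We write
\[
A_{P,m}f=\frac1m\sum_{i=0}^{m-1}f\circ T^{iP}.
\]

\begin{lem}[Marker lemma]\label{marker}
Let $f\colon X\to[-1,1]$ be continuous and let $\eps,\delta>0$. There is $Q\in\N$
such that, for every multiple $P$ of $Q$ and every $m\in\N$, the set
$\{|f-A_{P,m}f|\geq\eps\}$ is covered by the translates of an open set of capacity
less than $\delta$.
\end{lem}

\begin{proof}
It suffices to obtain capacity less than $133\delta$ for all small $\delta$. Fix a
real Schwartz function $w$ with $w(0)\neq0$ and $\int w^2=1$, whose Fourier
transform is supported in $(-\frac12,\frac12)$. We may assume that $\delta<1$ and
that $w^2\geq c_0>0$ on $[0,2\delta]$. Put
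\[
c=\frac{\delta\eps^2}{16},\quad N=\Big\lceil\frac1\delta\Big\rceil,\quad
\beta=\frac\delta N,\quad\zeta=\frac{c\delta}8,\quad c_1=8\zeta^2c,\quad
K=\frac{24}{c_0\delta^2}.
\]
Below, $L$ is a large integer, to be fixed in Step 5, and $Q=L!$.

Let $\varphi$ be a smooth real function with compact support in $(-1,1)$ such that
$\sum_{j\in\Z}\varphi(t-j)^2=1$. For $0\leq j<L$ let $\varphi_j$ be the
periodization of $\omega\mapsto\varphi(L\omega-j)$, and let $v_j=\varphi_j(T)f$.
Note that $\sum_j\varphi_j^2=1$ and
$\hat\varphi_j(n)=L^{-1}\hat\varphi(n/L)\e(-jn/L)$. Put
\[
\psi(n)=\sqrt{\delta/L}\;w(\delta n/L),\qquad
a_j=\sum_{n\in\Z}\psi(n)^2\,|v_j\circ T^n|^2 .
\]
We build a chain of reductions $X\supset E_1\supset\dots\supset E_6$. Each set to
be removed is understood to be intersected with the current member of the chain.

\smallskip
STEP 1.
Remove the sets given by Lemma \ref{zeros} for the $L$ functions $|v_j|^2$ and
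$b=\delta/L$. This gives an $18\delta$-reduction $E_1$. By Poisson summation,
$\sum_n\psi(n)^2\e(n\omega)$ is supported in $(-b,b)$ and equals $1$ at $0$.
Therefore, for every ergodic $\mu$ on $E_1$,
\[
a_j=\int|v_j|^2d\mu\quad\text{almost everywhere.}
\]
Call $j$ \emph{heavy} for $\mu$ if this constant exceeds $1/(\delta L)$, and
\emph{light} otherwise. The constants add up to $\int f^2d\mu\leq1$, so there are
at most $\delta L$ heavy indices.

\smallskip
STEP 2.
For each $j$ apply Lemma \ref{zeros}, with $b=2/L$, to $|v_j|^2$ and to the real and
imaginary parts of $\bar v_j\cdot v_j\circ T$. Intersect the three resulting sets
with $\{a_j>1/(\delta L)\}$ and remove them. For an ergodic measure on $E_1$ only
the heavy indices contribute, so we obtain a $108\delta$-reduction $E_2$.

Let $\mu$ be ergodic on $E_2$ and let $j$ be heavy. By \eqref{band}, the three
functions are constant almost everywhere. So $v_j$ is a nonzero eigenfunction.

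\smallskip
STEP 3.
For each $j$ remove the open set of all $x$ such that
\[
a_j(x)>\frac1{\delta L},\quad v_j(T^nx)\neq v_j(x)\ \ (1\leq n\leq L),\quad
v_j(x)\in\Big\{r\e(t):r>0,\ 0<t<\frac1L\Big\}.
\]
Let $\mu$ be ergodic on $E_2$. The set is null unless $j$ is heavy and the
eigenvalue of $v_j$ has order greater than $L$, possibly infinite. In that case the
argument of $v_j$ is uniformly distributed on the circle or on more than $L$ equally
spaced points, so the set has measure in $(0,2/L]$. We obtain a $2\delta$-reduction
$E_3$ such that
\begin{equation}\label{heavy}
\text{for ergodic $\mu$ on $E_3$ and heavy $j$, the function $v_j$ is
$T^Q$-invariant a.e.}
\end{equation}

\smallskip
STEP 4.
Define continuous functions
\[
\chi_j=\min\{1,\max\{0,2-\delta La_j\}\},\qquad
p_s=\sum_j\chi_j^2\,|v_j\circ T^s-v_j|^2\quad(1\leq s\leq N).
\]
For an ergodic measure on $E_3$ each $\chi_j$ is constant almost everywhere, and
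equals $1$ if $j$ is light. By \eqref{band}, $\sigma_{p_s}$ is then carried by
$(-2/L,2/L)$. Remove the sets given by Lemma \ref{zeros} for $p_1,\dots,p_N$ and
$b=2/L$. For large $L$ this gives a $\delta$-reduction $E_4$. For every ergodic
measure on $E_4$, each $p_s$ is constant almost everywhere.

Let $V=\{p_s>c_1\text{ for all }s\leq N\}$. Let $\GG$ be the set of points whose
whole orbit lies in $V$ and along whose orbit every $\chi_j$ is constant. An ergodic
$\mu$ on $E_4$ satisfies $\mu(V)=0$ or $\mu(\GG)=1$.

\smallskip
STEP 5.
This is where entropy is used. We claim that for all large $L$ there are $\eta>0$
and a real $g\in C(X)$ such that
\begin{equation}\label{ties}
\#\{0\leq n<L:|g(T^{n+s}x)-g(T^nx)|<\eta\}\leq\beta L
\qquad(x\in\GG,\ 1\leq s\leq N).
\end{equation}

\emph{A random filter.} For $M\in\N$ let
\[
u_j=\sum_{|n|<ML}\Big(1-\frac{|n|}{ML}\Big)\hat\varphi_j(n)\,f\circ T^n .
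\]
Split the series for $v_j-u_j$ into blocks $iL\leq n<(i+1)L$ and apply Parseval's
identity on $\Z/L\Z$ to each block. At every point this gives
\[
\Big(\sum_j|v_j-u_j|^2\Big)^{1/2}\leq
\tau:=\sum_{i\in\Z}\ \sup_{i\leq t\leq i+1}\min\Big\{1,\frac{|t|}M\Big\}
|\hat\varphi(t)| .
\]
The number $\tau$ does not depend on $L$ and tends to $0$ as $M\to\infty$. Fix $M$
with $\tau^2\leq c_1^2/(128K)$.

For $\xi\in\mathbb C^L=\R^{2L}$ put $g_\xi=\re\sum_j\xi_ju_j$. We choose $\xi$
uniformly at random from $[-1,1]^{2L}$. Then $|\sum_j\xi_j\varphi_j|\leq2$, and the
same bound holds for the Fej\'er means of this function. Thus, along orbits, $g_\xi$
is the convolution of $f$ with a kernel which is supported in $(-ML,ML)$ and has
norm at most $2$ as an operator on $\ell^2(\Z)$.

\emph{Singular values.} Fix $x\in\GG$, $s\leq N\leq L$ and $I\subset[0,L)$ with
$|I|>\beta L$. Consider the linear maps $\R^{2L}\to\R^I$ given by
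\begin{align*}
\mathbf A_{x,s,I}\,\xi&=\big(g_\xi(T^{n+s}x)-g_\xi(T^nx)\big)_{n\in I},\\
\mathbf B\xi&=\Big(\re\sum_j\xi_j\chi_j(x)\big(v_j(T^{n+s}x)-v_j(T^nx)\big)
\Big)_{n\in I}.
\end{align*}
The sequences $n\mapsto\psi(n)v_j(T^nx)$, $0\leq j<L$, have squared $\ell^2$ norms
$a_j(x)$. Their Fourier transforms are supported in arcs covering each point at most
three times. Hence
\[
\sum_n\psi(n)^2\Big|\sum_j\xi_j\chi_j(x)v_j(T^nx)\Big|^2
\leq3\sum_j|\xi_j|^2\chi_j(x)^2a_j(x)\leq\frac{6|\xi|^2}{\delta L}.
\]
Since $\psi(n)^2\geq c_0\delta/L$ for $0\leq n<2L$, we get $\|\mathbf B\|^2\leq K$.
The $n$th row of $\mathbf B$ has squared norm $p_s(T^nx)>c_1$. It follows that
$\mathbf B$ has at least $c_1|I|/(2K)$ singular values of size at least
$\sqrt{c_1/2}$.

The composition of $\mathbf A_{x,s,I}$ with the contraction
$\xi\mapsto(\chi_j(x)\xi_j)_j$ differs from $\mathbf B$ by a matrix whose rows have
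norm at most $2\tau$. That matrix has at most $32\tau^2|I|/c_1\leq c_1|I|/(4K)$
singular values greater than $\sqrt{c_1/8}$. By Weyl's inequality,
$\mathbf A_{x,s,I}$ has at least $\kappa L$ singular values of size at least
$\sqrt{c_1/8}$, where $\kappa=\beta c_1/(4K)$.

On the cube, the density of $\xi$ is at most $5^L$ times the standard Gaussian
density. A standard Gaussian vector in $\R^r$ has norm at most $t$ with probability
at most $(et^2/r)^{r/2}$. Apply this with $r=\lceil\kappa L\rceil$ to the projection
of $\xi$ onto the top $r$ singular directions. With $C_1=1+4\sqrt{2M+3}$ we obtain,
for $0<\eta<1$,
\begin{equation}\label{small}
\operatorname{Prob}\big(|\mathbf A_{x,s,I}\,\xi|\leq C_1\eta\sqrt L\big)
\leq C_2^L\,\eta^{\kappa L},
\end{equation}
where $C_2$ depends on neither $L$ nor $\eta$.

\emph{Counting.} Let $\GG_0$ be a maximal $\eta$-separated subset of $\GG$ for the
pseudometric
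\[
\max\{|f(T^nx)-f(T^nx')|:-ML\leq n\leq(M+2)L\}.
\]
For fixed $\eta$ and large $L$ we have $|\GG_0|\leq\exp((h+1)(2M+3)L)$.

Suppose that \eqref{ties} fails for $g_\xi$, $x$ and $s$, and let $I$ be the set
counted there. Then $|\mathbf A_{x,s,I}\,\xi|\leq\eta\sqrt L$. Choose $x'\in\GG_0$
within $\eta$ of $x$. By the $\ell^2$ bound on the kernel,
$|\mathbf A_{x',s,I}\,\xi|\leq C_1\eta\sqrt L$. By \eqref{small}, the probability
that this happens for some $x'$, $s$ and $I$ is at most
\[
N\,2^L\exp((h+1)(2M+3)L)\,C_2^L\,\eta^{\kappa L}.
\]
This is less than $1$ if we choose $\eta$ small and then $L$ large. The claim
follows. We fix such $\eta$, $L$ and $g$, with $L$ large enough also for Steps 4
and 6.

\emph{The set to be removed.} Let
\[
U=V\cap\{g>g\circ T^s-\eta\ \text{ for all }0<|s|\leq N\}.
\]
Let $\mu$ be ergodic on $E_4$ with $\mu(\GG)=1$. By \eqref{ties}, each set
$\{|g\circ T^s-g|<\eta\}$, $1\leq s\leq N$, has measure at most $\beta$. A point of
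$U$ outside these sets does not return to $U$ within $N$ steps. So
$\mu(U)\leq N\beta+1/N\leq2\delta$. On the other hand $\mu(U)>0$, because $U$
contains almost every point at which $g>\operatorname{ess\,sup}g-\eta$.

Removing $U$ thus gives a $2\delta$-reduction $E_5$, and every ergodic measure on
$E_5$ satisfies $\mu(V)=0$.

\smallskip
STEP 6.
Let $\mu$ be ergodic on $E_5$. Then $\int p_s\,d\mu\leq c_1$ for some $s\leq N$. At
most $2\zeta L+3N$ of the supports of the $\varphi_j$ meet the set
$\{\omega:\operatorname{dist}(s\omega,\Z)<\zeta\}$. The light indices among these
contribute at most $(2\zeta L+3N)/(\delta L)\leq c/2$ to $\sum_j\int|v_j|^2d\mu$.
For every other light $j$ we have
\[
\int|v_j\circ T^s-v_j|^2d\mu\geq16\zeta^2\int|v_j|^2d\mu,
\]
so these indices contribute at most $c_1/(16\zeta^2)=c/2$. Together with
\eqref{heavy} and $\sum_j\varphi_j^2=1$, this shows that $\sigma_f$ has mass at most
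$c$ outside $Q^{-1}\Z/\Z$.

Now let $P$ be a multiple of $Q$ and $m\in\N$. Then
$\int|f-A_{P,m}f|^2d\mu\leq4c$. By Chebyshev's inequality, removing
$\{|f-A_{P,m}f|>\eps/2\}$ gives a $\delta$-reduction $E_6$. It is disjoint from
$\{|f-A_{P,m}f|\geq\eps\}$. The six costs add up to $132\delta$, and Lemma
\ref{chain} completes the proof.
\end{proof}

%==========================================================================

\section{The model}

We first turn visits to an open set into pieces of orbits of the rotation.

\begin{lem}\label{pieces}
Let a closed set $B$ be covered by the translates of an open set $U$. There are a
continuous $\rho\colon X\to\D$ and a Borel set $\Delta$ with
$\capa(\Delta)\leq8\capa(U)$ such that every $x\notin\Delta$ satisfies one of the
following:
\begin{enumerate}
\item[(a)] $|\rho(x)|=1$ and $\rho(Tx)=\e(\theta)\rho(x)$;
\item[(b)] $\rho(x)=\rho(Tx)=0$ and $x\notin B$.
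\end{enumerate}
\end{lem}

\begin{proof}
By compactness there is a continuous $\gamma\geq0$, vanishing outside $U$, such that
for each $x\in B$ one of the numbers $S_n(x)=\gamma(T^nx)-n^2$, $n\in\Z$, is
positive. Let $q_n$ be the function $S_n-\max\{0,\max_{l\neq n}S_l\}$ truncated to
$[0,1]$. The $q_n$ are continuous, all but finitely many vanish identically, and at
each point at most one is positive. Put
\[
\rho=\sum_nq_n\,\e(-n\theta),
\]
and let $\Delta$ be the set where neither (a) nor (b) holds.

Fix $x$ and put $P_k(u)=\gamma(T^kx)-(u-k)^2$, so that $S_n(T^tx)=P_{t+n}(t)$. For
each $k$ with $\gamma(T^kx)>0$ let
\[
I_k=\{u\in\R:P_k(u)\geq0\text{ and }P_k(u)\geq P_l(u)\text{ for all }l\}.
\]
The differences $P_k-P_l$ are affine with slope $2(k-l)$. So $I_k$ is a compact
interval, possibly empty, lying within a bounded distance of $k$.

Let $t\in\Z$. If $[t-1,t+1]\subset I_k$, then $P_k(t)\geq1$ and
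$P_k(t)-P_l(t)\geq2$ for $l\neq k$. Hence $\rho(T^tx)=\e((t-k)\theta)$. If $t$ lies
in no $I_k$, then all $P_k(t)\leq0$, so $\rho(T^tx)=0$ and $T^tx\notin B$. Therefore
$T^tx\in\Delta$ only if $[t-1,t+2]$ contains an endpoint of some $I_k$. Each visit to
$U$ produces at most two endpoints, and each endpoint affects at most four values of
$t$. The bound on $\capa(\Delta)$ follows from the ergodic theorem.
\end{proof}

Let $(f_i)$ be dense among the continuous functions $X\to[-1,1]$. For each $t\geq1$
apply the Marker lemma to $f_1,\dots,f_t$ with $\eps=2^{-t}$ and
$\delta=2^{-t}/(16t)$. Let $Q_t$ be a common multiple of the resulting integers,
chosen so that $Q_t$ is a proper divisor of $Q_{t+1}$. Only now put $m_t=2^tQ_{t+1}$
and
\[
B_t=\bigcup_{i\leq t}\ \bigcup_{0\leq n<Q_{t+1}}
T^{-n}\big\{|f_i-A_{Q_t,m_t}f_i|\geq2^{-t}\big\}.
\]
This closed set is covered by the translates of an open set $U_t$ with
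$\capa(U_t)<2^{-t}/16$.

Enumerate $\NN=\{\mu_1,\mu_2,\dots\}$. A small ball around an aperiodic point of the
support of $\mu_i$ has positive $\mu_i$-measure and arbitrarily small capacity, and
its translates cover a compact set of $\mu_i$-measure close to $1$. So we can enlarge
$U_t$ and $B_t$, keeping the covering property, to achieve
\[
\capa(U_t)\leq2^{-t}/8,\qquad\mu_i(B_t)>1-2^{-t}\quad(i\leq t).
\]
Let $\rho_t$ and $\Delta_t$ be given by Lemma \ref{pieces} for $B_t$ and $U_t$. Then
$\capa(\Delta_t)\leq2^{-t}$.

\begin{lem}\label{covered}
If an ergodic $\mu$ is not rational, or belongs to $\NN$, then $\mu$-almost every
point lies in infinitely many of the sets $B_t$.
\end{lem}

\begin{proof}
For $\mu\in\NN$ use the Borel--Cantelli lemma. Suppose that the conclusion fails for
an ergodic $\mu$. Then some generic point $x$ lies outside $B_t$ for all $t\geq t_0$.
Let $f=f_i$ and $t\geq\max\{i,t_0\}$. For $n\geq0$ denote by $n_t$ the remainder of
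$n$ modulo $Q_t$.

Both $n_t$ and $n_{t+1}$ are less than $Q_{t+1}$, and they differ by $kQ_t$ for some
$0\leq k<Q_{t+1}$. At these two times $f$ differs from $A_{Q_t,m_t}f$ by less than
$2^{-t}$, and the two values of $A_{Q_t,m_t}f$ differ by at most $2k/m_t$. Hence
\[
|f(T^{n_{t+1}}x)-f(T^{n_t}x)|\leq4\cdot2^{-t}.
\]
Since $n_t=n$ for large $t$, summation gives $|f(T^nx)-f(T^{n_t}x)|\leq8\cdot2^{-t}$.
As $x$ is generic,
\[
\|f\circ T^{kQ_t}-f\|_{L^2(\mu)}\leq16\cdot2^{-t}\quad\text{for all }k\geq0.
\]
By the mean ergodic theorem, $f$ lies within $16\cdot2^{-t}$ of a
$T^{Q_t}$-invariant function. Since $i$ is arbitrary and $t$ is arbitrarily large,
$\mu$ is rational.
\end{proof}

Let $Z=X\times(\D^\N)^\Z$ with the map $\tilde T=T\times\text{shift}$. For a point of
$Z$ we denote by $x$ its first component and by $y_1,y_2,\dots$ the entries of its
second component at time $0$. Define closed sets
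\[
\RR_j=\{|y_j|=1\text{ and }y_j\circ\tilde T=\e(\theta)y_j\}.
\]

\begin{defn}
Let $\LL$ be the set of all $\lambda\in\PP_{\tilde T}(Z)$ such that, for every
$j\geq1$,
\begin{align}
&y_j=\rho_j(x)+(1-|\rho_j(x)|)\,y_{j+1}\quad\text{$\lambda$-almost everywhere},
\label{rec}\\
&\lambda(\RR_j)\geq1-2^{1-j}.\label{reg}
\end{align}
\end{defn}

Both conditions are closed and convex, so $\LL$ is compact and convex. This set of
measures is our model. In the next section we identify its elements and move it to a
zero-dimensional space.

%==========================================================================

\section{The isomorphism}

\begin{prop}\label{lift}
The projection onto $X$ induces an affine homeomorphism of $\LL$ onto $\PP_T(X)$. If
$\mu$ is ergodic, then its preimage $\lambda_\mu$ is ergodic and aperiodic. It is
isomorphic to $\mu$, except possibly when $\mu$ is rational and $\mu\notin\NN$, in
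which case it may instead be isomorphic to $\mu\times R_\theta$.
\end{prop}

\begin{proof}
For $x\in X$ and $|z|=1$ put
\[
Y_j(x,z)=\sum_{t\geq j}\rho_t(x)\prod_{j\leq u<t}(1-|\rho_u(x)|)
\;+\;z\prod_{u\geq j}(1-|\rho_u(x)|).
\]
The moduli of the terms add up to $1$, so $Y_j\in\D$. These functions satisfy the
recursion \eqref{rec}. For any $\mu\in\PP_T(X)$ let $\lambda_\mu$ be the image of
the product of $\mu$ and Haar measure under the equivariant Borel map
\[
(x,z)\longmapsto\big(x,\ (Y_j(T^nx,\e(n\theta)z))_{j\in\N,\,n\in\Z}\big).
\]

Suppose that $x\notin\bigcup_{t\geq j}\Delta_t$. If alternative (a) of Lemma
\ref{pieces} holds for some $t\geq j$, take the first such $t$. Then
\[
Y_j(x,z)=\rho_t(x),\qquad Y_j(Tx,\e(\theta)z)=\e(\theta)\rho_t(x).
\]
Otherwise these two values are $z$ and $\e(\theta)z$. In both cases the image of
$(x,z)$ lies in $\RR_j$. This proves \eqref{reg}, so $\lambda_\mu\in\LL$.

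Now let $\lambda$ be any ergodic measure on $Z$ which satisfies \eqref{rec} and for
which almost every point lies in $\RR_j$ for all large $j$. Let $\mu$ be its
projection. We show that $\lambda=\lambda_\mu$. Put
\[
W=\{x:\rho_t(x)=0\text{ for all large }t\}.
\]
Almost every $x$ lies in only finitely many $\Delta_t$. For such $x$, either
$|\rho_t(x)|=1$ for infinitely many $t$, or both $x$ and $Tx$ belong to $W$. In
particular $\mu(W)\in\{0,1\}$.

Suppose that $\mu(W)=0$. Then \eqref{rec} expresses each $y_j$ as a function of $x$,
equal to $Y_j(x,z)$ for every $z$. So $\lambda=\lambda_\mu$, and this measure is
isomorphic to $\mu$.

Suppose that $\mu(W)=1$. Then almost every $x$ satisfies (b) for all large $t$. By
Lemma \ref{covered}, $\mu$ is rational and $\mu\notin\NN$. By \eqref{rec}, the
sequence $(y_t)$ is almost surely eventually constant. Its limit $z$ satisfies
$|z|=1$, $z\circ\tilde T=\e(\theta)z$ and $y_j=Y_j(x,z)$. For $k\neq0$ the eigenvalue
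of $z^k$ is not a root of unity, so $z^k$ is orthogonal to all functions in
$L^2(\mu)$. Hence $z$ is Haar distributed and independent of $x$. So again
$\lambda=\lambda_\mu$, and this measure is isomorphic to $\mu\times R_\theta$.

In neither case is $\lambda$ periodic, because a periodic orbit cannot lie inside
$\RR_j$.

Finally, let $\lambda\in\LL$ be arbitrary. By \eqref{reg} and the Borel--Cantelli
lemma, the preceding argument applies to almost all its ergodic components.
Integrating, we get $\lambda=\lambda_\mu$, where $\mu$ is the projection of
$\lambda$. So the projection is a continuous affine bijection from the compact set
$\LL$ onto $\PP_T(X)$, hence a homeomorphism. If $\mu$ is ergodic, then almost all
ergodic components of $\lambda_\mu$ project to $\mu$ and thus equal $\lambda_\mu$.
So $\lambda_\mu$ is ergodic and falls under one of the two cases above.
\end{proof}

Let $\Omega=X\times\D^\N$. We regard real functions $g\in C(\Omega)$ as functions of
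$(x,y_1,y_2,\dots)$ on $Z$.

\begin{lem}\label{boundary}
The functions $g\in C(\Omega)$ such that $\lambda(\{g=0\})=0$ for all
$\lambda\in\LL$ are dense in $C(\Omega)$.
\end{lem}

\begin{proof}
By \eqref{usc}, for each $\eps>0$ the condition
$\sup_{\lambda\in\LL}\lambda(\{g=0\})<\eps$ is open in $g$. By Baire's theorem it
suffices to find, for $g$ in a dense set and $0<\eps<1$, a function $g'$ with
$\|g'-g\|\leq\eps$ and $\lambda(\{g'=0\})\leq3\eps$ for all $\lambda\in\LL$.

We may take $g$ to be a polynomial in the real and imaginary parts of
$y_1,\dots,y_J$, with coefficients in $C(X)$. Fix $j\geq J$ with
$2^{1-j}\leq\eps^2/4$. Let $Z_0$ be the set of points along whose whole orbit
\eqref{rec} holds. It carries all measures of $\LL$. On $Z_0$ we have $g=G(x,y_j)$,
where $G$ is continuous and uniformly Lipschitz in the second variable.

For $L\in\N$, call $p\in Z_0$ \emph{tame} if $\tilde T^np\notin\RR_j$ for at most
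$\eps L/4$ times $n\in[0,L)$. The values of $y_j$ during $[0,L)$ are then determined
by the set of these times and by at most $\eps L/4+1$ points of $\D$. Consequently,
for each $0<\eta<\eps/2$ and all large $L$, there is a family of at most
\[
\exp((h+2)L)\,(C/\eta)^{\eps L/2+2}
\]
sequences which approximates $(g(\tilde T^np))_{0\leq n<L}$ within $\eta$ in the
maximum norm for every tame $p$. Here $C$ depends on neither $\eta$ nor $L$.

Choose $u_0,\dots,u_{L-1}$ independently and uniformly in $[0,\eps]$. For a fixed
sequence $(b_n)$, the probability that $|b_n+u_n|\leq\eta$ for at least $\eps L$
indices is at most $2^L(2\eta/\eps)^{\eps L}$. The product of our two bounds is less
than $1$ if $\eta$ is small and then $L$ is large. So we can fix $L$ and $(u_n)$ such
that
\begin{equation}\label{few}
\#\{0\leq n<L:g(\tilde T^np)+u_n=0\}<\eps L\quad\text{for every tame }p.
\end{equation}

By the Rokhlin lemma and regularity, there is an open subset $F$ of the unit circle
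such that the sets $\e(n\theta)F$, $0\leq n<L$, have disjoint closures and total Haar
measure greater than $1-\eps$. Let $u\colon\D\to[0,\eps]$ be continuous and equal to
$u_n$ on $\e(n\theta)F$. For $k\in\N$ put $g'=g+u(y_k)$ and
\[
F_k=\{p\in Z_0:y_k(p)\in F\text{ and }\tilde T^np\in\RR_k\text{ for }0\leq n<L\}.
\]
The sets $\tilde T^nF_k$, $0\leq n<L$, are disjoint, and $g'=g+u_n$ on the $n$th of
them.

By \eqref{reg}, any weak* limit of distributions of $y_k$ under measures from $\LL$,
as $k\to\infty$, is carried by the unit circle and is invariant under $R_\theta$. It
is therefore Haar measure. So we can fix $k$ such that $L\lambda(F_k)>1-\eps$ for all
$\lambda\in\LL$.

It remains to estimate $\lambda(\{g'=0\})$. The complement of the tower over $F_k$
has measure less than $\eps$. By \eqref{few}, the columns over tame points contribute
at most $\eps$. If $F'$ is the set of points of $F_k$ which are not tame, then
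\[
\frac{\eps L}4\,\lambda(F')\leq\lambda(Z\setminus\RR_j)\leq\frac{\eps^2}4,
\]
so the columns over $F'$ have measure at most $\eps$. The total is at most $3\eps$.
\end{proof}

Fix a dense sequence $(g_i)$ of functions as in Lemma \ref{boundary}. Define
$\Phi\colon Z\to(\{0,1\}^\N)^\Z$ by
\[
\Phi(p)_{i,n}=\begin{cases}1&\text{if }g_i(\tilde T^np)>0,\\
0&\text{otherwise.}\end{cases}
\]

\begin{prop}\label{embed}
The map $\mu\mapsto\Phi_*\lambda_\mu$ is an affine homeomorphism of $\PP_T(X)$ onto
a face, containing no periodic measures, of the simplex of the shift on
$(\{0,1\}^\N)^\Z$. Each $\Phi_*\lambda_\mu$ is isomorphic to $\lambda_\mu$.
\end{prop}

\begin{proof}
The map $\Phi$ is Borel and equivariant. It is injective, because at any two distinct
points of $\Omega$ some $g_i$ takes values of opposite signs. So it is a Borel
isomorphism onto its image, and $\Phi_*\lambda$ is isomorphic to $\lambda$.

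For each $\lambda\in\LL$ the map $\Phi$ is continuous at $\lambda$-almost every point.
Hence $\Phi_*$ is continuous on $\LL$. By Proposition \ref{lift}, the map in the
statement is a continuous affine injection which sends ergodic measures to aperiodic
ergodic measures. Its image is therefore a face without periodic measures.
\end{proof}

%==========================================================================

\section{Minimality}

We use two known theorems.

\begin{thm}[{\cite[Theorem 4.1]{D2}}]\label{faces}
Let $\mathcal F$ be a face, containing no periodic measures, of the simplex of a
zero-dimensional system. There is an affine homeomorphism of $\mathcal F$ onto the
whole simplex of some zero-dimensional system, which sends every measure to an
isomorphic one.
\end{thm}

\begin{thm}[\cite{D1}; see also \cite{FH}]\label{minimal}
Every aperiodic zero-dimensional system is Borel$^*$ isomorphic to a minimal
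zero-dimensional system.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{faces} to the face found in Proposition \ref{embed}. The resulting
zero-dimensional system has no periodic measures, so it is aperiodic. Theorem
\ref{minimal} replaces it by a minimal system $(Y,S)$. This system is infinite, so
$Y$ is a Cantor set. Let $\Psi$ be the composition of the three affine
homeomorphisms. Then $\Psi(\mu)$ is isomorphic to $\lambda_\mu$, and Proposition
\ref{lift} gives (1) and (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\NN$ consist of all odometer measures. By Lemma \ref{covered}, the set of points
$x$ with $|\rho_t(x)|=1$ for infinitely many $t$ is full for every invariant measure.
At such a point each $Y_j(x,z)$ is independent of $z$, and each function
$Y_j(\cdot,1)$ is continuous. So the function
\[
x\longmapsto g_i\big(x,Y_1(x,1),Y_2(x,1),\dots\big)
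\]
is continuous and nonzero at almost every point, for every invariant measure. The set
on which it is positive therefore has a null boundary. Since $(g_i)$ is dense, the
interiors of these sets form a base of the topology of $X$.

Thus $X$ has the small boundary property. It then has a zero-dimensional extension
which is one-to-one over a set of full measure for all invariant measures \cite{BD}.
This extension is aperiodic and Borel$^*$ isomorphic to $X$, so Theorem \ref{minimal}
applies.
\end{proof}

\begin{rem}\label{rem:open}
The last proof shows that if no measure is multiplied by the rotation, then $X$ has
the small boundary property. The example of \cite{DL} has zero entropy and lacks that
property. So no choice of parameters in our construction can remove alternative (2)
from Theorem \ref{main}. We do not know whether a different construction can, and
this is all that remains of $(*)$ in finite entropy. For systems of infinite entropy
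our argument gives no answer, since finite entropy is used in Step 5 of the Marker
lemma and in Lemma \ref{boundary}.
\end{rem}

\end{document}
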